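\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}

\title{The classification of generic regions in $\R^3$ by their medial axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Damon's structure theorem describes how the Blum medial axis of a generic
region in $\R^3$ is assembled from five local models. We prove the converse,
and we prove that the medial axis is a complete invariant. Every compact subset
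of $\R^3$ with these local models becomes the medial axis of a generic region
after an arbitrarily small isotopy. Two generic regions can be deformed into
one another through generic regions if and only if their medial axes are
ambient isotopic.

It follows that an abstract model is realized by a region exactly when it
embeds in $\R^3$. For simply connected models, and so for contractible regions,
this is decided by linear equations over $\mathbb{Z}/2$ on the $Y$--network.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Omega\subset\R^3$ be a compact region with smooth boundary $\cB$. Its Blum
medial axis $M(\Omega)$ is the set of centers of the maximal balls in $\Omega$.
By the work of Yomdin \cite{Y} and Mather \cite{Ma} (see also Giblin \cite{Gb}),
for generic $\cB$ it has five kinds of points: sheet points, $Y$--branch points,
$6$--junction points, edge points and fin points. Damon \cite{D} took this set
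as the measure of the ``geometric complexity'' of $\Omega$. His structure
theorem \cite[Theorem 4.1]{D} encodes it by two levels of graphs with attached
data, from which he computes the topology of $\Omega$.

That theorem begins with a region which is already given. It does not say which
structures occur, and this is the first question left open in
\cite[Section 10]{D}. Nor does it say how much of the region the medial axis
remembers. We settle both points.

The difficulties can be seen in the plane. If we thicken a trivalent graph by a
constant amount, we obtain corners and circular caps. Such a boundary is not
generic, and a small smoothing may add branches to the medial axis. In the other
direction, a region may be much thicker than its medial axis is long, and we
cannot thin it by shrinking its maximal discs proportionally, because the radii
and the angles at a branch point determine one another. In $\R^3$ these
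constraints hold along whole curves, which may twist and may end at fin points.

Several earlier results concern particular spines. Lagunov and Fet \cite{LF}
constructed thin regions of bounded curvature, including balls, around branched
surfaces. Alexander and Bishop \cite{AB} showed that the cut locus of the
boundary of a sufficiently thin Riemannian manifold is a simple polyhedral
spine. Chambers, Fillmore, Stephenson and Wintraecken \cite{CFSW} used Bing's
house to deform a collapsible medial axis into a noncollapsible one. Damon
\cite{D1} gave curvature and compatibility conditions under which a given set
with radial vectors defines a smooth boundary. The transitions of the medial
axis in generic one-parameter families are classified by Giblin, Kimia and
Pollitt \cite{GKP}. We know of no earlier general existence or uniqueness
theorem for regions in $\R^3$ with a prescribed medial axis.

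\subsection*{The classification theorem for general regions}
Call a compact subset of $\R^3$ a \emph{medial set} if it is locally
diffeomorphic to the five models. Our main result (Theorem \ref{thm:main}) is
that $\Omega\mapsto M(\Omega)$ induces a bijection
\[
\frac{\{\text{generic regions in }\R^3\}}{\text{deformation through generic regions}}
\ \longleftrightarrow\
\frac{\{\text{medial sets in }\R^3\}}{\text{smooth ambient isotopy}} .
\]
There is no hypothesis on the topology or thickness of the region, or on the
types of points which occur. Thus the local models are the only restriction on
a medial axis, and its isotopy class is the only obstruction to deforming one
region into another without a transition.

Surjectivity is proved in Section \ref{sec:real} by fitting together explicit
models. For injectivity we run the grassfire flow. The fire destroys the medial
axis, so we keep a record of the burnt part, and in Section \ref{sec:restore} we
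show that a thin region can be restored along it. This restoration is not
available at fin points and $6$--junction points. In Section \ref{sec:burn} we
therefore turn each of these points into a local maximum of the distance just as
the fire reaches it, and let the fire go around. What survives is a medial set
with finitely many germs of distance functions, and in Section
\ref{sec:terminal} we carry these along any isotopy. The strategy is in the
spirit of Gromov's $h$--principle, though we use no theorem of that kind.

In Section \ref{sec:abstract} we deduce which abstract models are realized. For
contractible regions the answer is a condition on cyclic orders along the
$Y$--network, which supplies the existence statement missing from
\cite[Theorem 5.1]{D}.

\section{Generic distances and radial data}\label{sec:local}

\subsection*{Local models}
A \emph{region} is a nonempty compact smooth $3$--dimensional submanifold of
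$\R^3$, and $d$ denotes the distance to its boundary. It is \emph{generic} if
for each $x\in M(\Omega)$ the function $|x-\cdot|^2$ on $\cB$ has, at its
absolute minima, one of the multigerms
\[
A_1^2,\qquad A_1^3,\qquad A_1^4,\qquad A_3,\qquad A_1A_3,
\]
and this multigerm is $\mathcal R^+$--versally unfolded by varying $x$. These
are the sheet, $Y$--branch, $6$--junction, edge and fin points, in that order.
Generic regions form an open dense set \cite{Y,Ma}. We call the $6$--junction
points and fin points \emph{vertices}.

The velocities of the unfolding are restrictions of affine functions. Hence
versality is automatic for $A_1^2$ and $A_1^3$, since three points of a sphere
are affinely independent. It is automatic for $A_3$, since a curve osculating a
sphere has nonzero curvature. For $A_1^4$ it says that the contact points are
not coplanar. At a fin point $d=\min(f,g)$, where $f$ is smooth and $g$ is the
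distance to a surface with $A_3$ contact. There versality says that $f-g$ has
nonzero derivative along the edge curve of $g$.

Put $m(x_1,x_2)=\min_t\,(t^4+x_1t^2+x_2t)$. By the uniqueness of versal
unfoldings \cite{AGV}, in suitable local coordinates $d$ is a smooth function
plus, respectively,
\begin{equation}\label{eq:models}
\min(0,x_1),\quad \min(0,x_1,x_2),\quad \min(0,x_1,x_2,x_3),\quad m,\quad \min(x_3,m).
\end{equation}
In a smooth family, the coordinates can be chosen to depend smoothly on the
parameter. The \emph{singular set} of a function is the set where it is not
smooth.

\begin{Definition}
A \emph{medial set} is a nonempty compact set $M\subset\R^3$ such that
$(\R^3,M)$ is, near each point of $M$, diffeomorphic to the singular set of one
of the functions \eqref{eq:models}.

A function $u$ on an open set is a \emph{generic distance} if locally
$u=c+\dist(\cdot,N)$, where $c$ is a constant and $N$ is a smooth surface at
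positive distance whose contact at nearest points is either $A_1$ or one of the
five versal types. In a smooth family of generic distances, $c$ and $N$ vary
smoothly.
\end{Definition}

A locally trivial smooth family of medial sets is induced by an ambient isotopy,
as one sees by patching local vector fields. In particular a smooth family of
generic regions has isotopic medial axes. We call the regions in such a family
\emph{equivalent}. A \emph{ray} is a shortest segment from a point of the
boundary, its \emph{foot}, to the medial axis.

\subsection*{Recovering the boundary from a sheet}
We need a form of Damon's radial and edge conditions \cite{D1} which also
records the type of contact. Let $\Sigma$ be a smooth surface, with local unit
normal $n$ and second fundamental form $\II$. Let $\rho$ be a smooth function on
$\Sigma$, to be thought of as half the squared radius. Put
\begin{gather*}
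\Delta=2\rho-|\nabla\rho|^2,\qquad \Sigma_\rho=\{\Delta\ge0\},\qquad
\tilde\Sigma=\{(x,w): w^2=\Delta(x)\},\\
y(x,w)=x-\nabla\rho+wn,\qquad Q=I-\Hess\rho-w\,\II,\qquad
G(x,y)=\tfrac12|x-y|^2-\rho(x).
\end{gather*}
We assume $\rho>0$ on $\Sigma_\rho$. For $y=y(x,w)$, the function $G(\cdot,y)$
has a critical point at $x$, with value $0$ and Hessian $Q$. Direct
differentiation gives
\begin{equation}\label{eq:dy}
dy(\xi,\dot w)=Q\xi+\bigl(\dot w-\II(\xi,\nabla\rho)\bigr)n,
\qquad\text{and}\qquad \nabla\Delta=2Q\nabla\rho\ \text{ where }w=0 .
\end{equation}

\begin{Lemma}\label{lem:radial}
\begin{enumerate}
\item If $Q>0$ on $\tilde\Sigma$, then $\tilde\Sigma$ is smooth and $y$ is an
immersion. The sphere about $x$ of radius $\sqrt{2\rho}$ touches its image $N$
at $y(x,w)$, with a local minimum of type $A_1$ if $w\ne0$ and of type $A_3$ if
$w=0$.
\item Suppose also that $\Sigma$ is a coordinate disc on which $G(\cdot,y)$ is
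strictly convex for every $y\in N$. (This holds after shrinking $\Sigma$.) Then
$N$ is embedded. At points on its inner side whose nearest points are interior
to $N$, the function $\dist(\cdot,N)$ is a generic distance with singular set
$\Sigma_\rho$, on which it equals $\sqrt{2\rho}$.
\item Conversely, near a sheet point or edge point, the distance to a surface
arises in this way, with $Q>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Where $\Delta=0$ we have $\nabla\rho\ne0$, so $\nabla\Delta\ne0$ by
\eqref{eq:dy}. Thus $\tilde\Sigma$ is smooth, and \eqref{eq:dy} shows that $dy$
is injective. Since $x$ is a nondegenerate minimum of $G(\cdot,y(x,w))$, the
contact function $G(x_0,y(x,w))$ is comparable to $|x-x_0|^2$ near $(x_0,w_0)$.
If $w_0\ne0$, then $x$ is a coordinate on $\tilde\Sigma$ and the type is $A_1$.
If $w_0=0$, it is comparable to $q^2+w^4$, where $q$ is a coordinate along the
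edge, and the type is $A_3$.

(2) By convexity $G(x',y(x,w))>0$ for $x'\ne x$. So $y$ is injective, and the
nearest points of $x\in\Sigma_\rho$ are exactly the points $y(x,w)$. The normal
segment from $y(x,w)$ is therefore shortest up to $x$ and no further, and its
interior points are smooth points of the distance.

(3) We treat an edge point; a sheet point is simpler. By the normal form, the
singular set is a surface with boundary, on which the distance is smooth up to
the boundary. Extend both across the edge. In the critical set of the normal
form, the surface $x_1=-2t^2$ is transverse to the normals of $N$, because the
focal point is simple. So the map $N\to\Sigma$ sending a foot to the end of its
ray is a fold. Since $G(\cdot,y)\ge0$ on the singular set, with equality at the
end $x$ of the ray, we have $y=x-\nabla\rho+wn$ and $Q\ge0$. Here $w$ is odd under
the involution of the fold and $x$ is even, so $w$ has nonzero derivative across
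the fold. This identifies $N$ with $\tilde\Sigma$. If $Q\xi=0$ with $\xi\neq0$
at an edge point, then $d\Delta(\xi)=0$. So $(\xi,\dot w)$ is tangent to
$\tilde\Sigma$ for every $\dot w$, and one such vector is killed by $dy$. This
is impossible.
\end{proof}

By \eqref{eq:dy}, along an edge $\nabla\rho$ points strictly into the sheet.

\section{Realization of medial sets}\label{sec:real}

\begin{Thm}[Realization theorem]\label{thm:real}
Every medial set is carried, by an arbitrarily $C^0$--small smooth ambient
isotopy, onto the medial axis of a generic region.
\end{Thm}

The region will be a thin regular neighborhood of its medial axis. Throughout
the paper we fix a smooth, convex, nonincreasing function $\beta$ with
\[
\beta(t)=2-t\quad(t\le 7/4),\qquad \beta(t)=0\quad(t\ge 9/4).
\]

\subsection*{Models for sheets, $Y$--curves and $6$--junctions}
For $k=2,3,4$, let $a_1,\dots,a_k$ be the vertices of a regular simplex centered
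at $0$ in $\R^{k-1}$. Put
\[
\xi_{ij}(x)=\frac{(a_i-a_j)\cdot x}{|a_i-a_j|},\qquad
K_i=\Bigl\{\sum_{j\ne i}\beta(\xi_{ij})\le1\Bigr\}.
\]
The $K_i$ are disjoint convex sets with smooth boundaries. The $k$--th model is
the complement of their interiors.

Reflection in $\xi_{ij}=0$ exchanges $K_i$ and $K_j$, and $\xi_{ij}\ge1$ on
$K_i$. Hence $x$ is closer to $K_i$ than to $K_j$ exactly when $\xi_{ij}(x)>0$.
So the medial axis is the cone on which $\max_i a_i\cdot x$ is attained at least
twice. All contacts are nondegenerate, by convexity. At the origin the contact
points are, by symmetry, the vertices of a regular simplex. Thus the model is
generic. Far out along a $Y$--ray, the model $k=4$ is the product of the model
$k=3$ with a line. Far from the $Y$--rays, both are slabs of half-thickness $1$.

\subsection*{The model for edges}
Use coordinates $(s,z)$ in the plane. Let $\gamma_0(s)$ be smooth and convex,
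zero for $s\le-1/8$ and positive beyond, with $2\gamma_0+\gamma_0'^2=1$ at
$s=0$. Let $U$ be the union of the discs with centers $(s,0)$, $s\le0$, and
radii $\sqrt{1-2\gamma_0(s)}$. The radius is concave, so $U$ is convex. By Lemma
\ref{lem:radial}, $U\times\R$ is a generic model. The medial axis of $U$ is the
half-line $L=\{s\le0,\ z=0\}$, with $A_3$ contact at its end.

Let $\zeta(s,z)$ be $1$ plus the signed distance to $\partial U$, taken negative
inside $U$. Then $\zeta\ge0$, $\zeta$ is smooth off $L$, and $\zeta=|z|$ for
$s\le-1/8$. Also $\zeta<1/2$ on $L$, because
$\gamma_0(0)\le\gamma_0'(0)/8\le1/8$.

\subsection*{The model for fin points}
Place the model $k=3$ in a plane with coordinates $(y,\zeta)$, so that its
medial axis consists of the negative $y$--axis and the rays $y=|\zeta|/\sqrt3$.
Let $K_1$ lie in the sector $y>|\zeta|/\sqrt3$ and $K_2$ in $\zeta\ge1$. Let
$d_1,d_2$ be the distances to them. By the choice of $\beta$, the boundary of
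$K_1$ contains the segment $y=\sqrt3$, $|\zeta|\le1/2$.

The fin model is the preimage of this planar model under the map
\[
\pi(s,y,z)=(y,\zeta(s,z)).
\]
Its boundary is smooth, since $\partial K_1$ does not depend on $\zeta$ for
$|\zeta|\le1/2$, and $\zeta\ge 1$ on $K_2$.

The map $\pi$ is $1$--Lipschitz. A shortest segment from a point with
$\zeta\ge0$ to $K_2$ moves in the direction of increasing $\zeta$. A shortest
segment to $K_1$ either has constant $\zeta$ or stays in $\zeta\ge1/2$. In every
case it lifts isometrically along the normal lines of $\partial U$. So the
distance to $\pi^{-1}K_i$ is $d_i\circ\pi$. The function $d_1\circ\pi$ is smooth,
while $d_2\circ\pi$ is singular exactly over $L$. The medial axis is therefore
\[
Z=\{y=\zeta(s,z)/\sqrt3\}\ \cup\ \{(s,z)\in L,\ y\le\zeta(s,z)/\sqrt3\}.
\]

Parametrize $\partial(\pi^{-1}K_2)$ by a coordinate $q$ on $\partial K_2$ and a
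coordinate $t$ on $\partial U$ centered at its tip. The squared distance from a
point of the $y$--axis is the planar squared distance, which is nondegenerate in
$q$, plus $c(q)t^4+O(t^5)$ with $c>0$. So this contact is $A_3$. Along the
$y$--axis, $(d_1-d_2)\circ\pi$ has a simple zero. Hence the model is generic,
with one fin point. For $s\le-1/8$ it is the $Y$--model times a line. For
$y\ll0$ it is the edge model. Far from the singular curves it is the normal tube
of half-thickness $1$ about $Z$.

\subsection*{Standard position}
A normal frame along a curve is \emph{parallel} if its derivative is tangent to
the curve; see Bishop \cite{Bi}.

\begin{Lemma}\label{lem:position}
After an arbitrarily small isotopy, a medial set $M$ has the following form.
\begin{enumerate}
\item Near each $6$--junction point it is a regular cone.
\item Each fin point lies in a box, similar to $\{s^2+z^2\le9,\ |y|\le3\}$, in
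which $M$ corresponds to $Z$.
\item Near the rest of each $Y$--curve or edge curve, $M$ is swept out by a
planar $Y$ with angles $2\pi/3$, or by a half-line, held fixed in a parallel
normal frame.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first show that the box, with its part of $Z$, embeds in any neighborhood of
a fin point. The set $Z$ is the singular set of $\min(-\sqrt3\,y,-\zeta)$. Near
the end of $L$ there is a diffeomorphism $\Phi$ such that $-\zeta-m\circ\Phi$ is
smooth. Along the rest of $L$, each of $-\zeta$ and $m$ is a smooth function
minus $|t|$, for some transverse coordinate $t$. Extend $\Phi$ to the plane so
that it matches the two half-lines and these two coordinates. Then
$k=-\zeta-m\circ\Phi$ is smooth everywhere, and the diffeomorphism
$(\Phi,-\sqrt3\,y-k)$ carries $Z$ to the singular set of $\min(x_3,m)$. That set
is invariant under dilations with weights $(2,3,4)$, which proves the claim.

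All the models have mirror symmetries, so we may use orientation preserving
charts. The disc theorem now gives (1) and (2), by isotopies supported in small
balls.

Straighten a short piece of each singular curve. The curves are then divided
into arcs, with $M$ in the form (3) near their ends. Along each arc $M$ is a
product. By the uniqueness of tubular neighborhoods, we may assume that it is
swept out by the planar model in some orthonormal normal frame, and we may vary
this frame by any homotopy fixing its ends. The frame is homotopic to a parallel
one exactly when its total twist is zero.

To arrange this, replace a straight piece by the curve
$(t,q(t))\in\R\times\mathbb{C}$, where $q=\lambda N^{-1}b(t)e^{\pm iNt}$, $b$ is
a bump function and $0\le\lambda\le1$. Carry the frame along by the least
rotation taking the old tangent to the new one. Up to sign, the total twist
changes by
\[
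\int\frac{\operatorname{Im}(\bar q'q'')}{l(1+l)}\,dt,\qquad l=\sqrt{1+|q'|^2}.
\]
This is continuous in $\lambda$, is zero for $\lambda=0$, and is $\pm cN+O(1)$
with $c>0$ for $\lambda=1$. So for large $N$, some choice of $\lambda$ and of
the sign cancels the twist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Put $M$ in standard position. In each box replace $\zeta$, in the definition of
$Z$, by
\[
\chi\,\eps\zeta(s/\eps,z/\eps)+(1-\chi)\,\zeta(s,z),\qquad 0<\eps\le1.
\]
Here $\chi(s,z)$ is $1$ on the unit disc and $0$ outside the disc of radius $2$.
The resulting medial sets $M_\eps$ form a smooth family, so they are isotopic to
$M$. Over the unit disc, $M_\eps$ is $\eps Z$. Over the annulus where $\chi$
varies, both functions equal $|z|$ for $s\le-1/8$. Elsewhere on the annulus
their second derivatives are bounded independently of $\eps$, since the distance
to a convex set has Hessian at most the reciprocal of the distance. So outside
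any fixed neighborhood of the singular curves, the sheets of $M_\eps$ have
uniformly bounded curvature and uniformly thick normal tubes. We choose the
parameter in each box so that all the fin models have the same actual scale,
again denoted by $\eps$.

Define $\Omega$ by the models, at scale $\eps$, near the vertices. Along the
singular curves, sweep the planar models, at scale $\eps$, in the parallel
frames. Elsewhere take the normal tube of half-thickness $\eps$. For small
$\eps$ these descriptions agree on their overlaps.

In the coordinates $(t,a)\in\R\times\R^2$ given by a parallel frame, the metric
is $(1-k(t)\cdot a)^2dt^2+|da|^2$, where $k$ is the curvature vector. The squared
distance from $(0,a_0)$ to $(t,a)$ is $|a-a_0|^2$ plus $t^2$ times a positive
function. So in the swept part the nearest points, and their contact types, are
those of the planar model. Every point of $\Omega$ is within $O(\eps)$ of the
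boundary, so the distance function can be computed in the local models. Hence
$\Omega$ is generic and $M(\Omega)=M_\eps$.
\end{proof}

\section{General classification theorem}\label{sec:main}

\begin{Thm}[Classification theorem]\label{thm:main}
Every medial set in $\R^3$ is smoothly ambient isotopic to the medial axis of a
generic region. Two generic regions are joined by a smooth family of generic
regions if and only if their medial axes are smoothly ambient isotopic.
\end{Thm}

For the proof we enlarge the class of regions, so as to include those in which
part of the medial axis has been burnt.

\begin{Definition}
A \emph{partial region} is a pair $(M,u)$, where $M$ is a medial set and $u$ is
a generic distance on an open set $O$, such that
\begin{enumerate}
\item the singular set of $u$ is $M\cap O$;
\item $W=\{u\ge0\}$ is compact and contains every vertex of $M$.
\end{enumerate}
Only the germ of $u$ along $W$ matters. A \emph{path} of partial regions
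consists of an isotopy $M_\tau$ and a smooth family $u_\tau$, defined on an open
subset of $\R^3\times[0,1]$ in which $\{u\ge0\}$ is compact.
\end{Definition}

A generic region is a partial region, with $u$ the signed distance to its
boundary. In general $W$ has sharp edges, through which $M$ passes. From a point
of $W$ we can follow a shortest segment backwards through smooth points of $u$,
until $u$ is slightly negative. Hence $u=\dist(\cdot,\partial W)$ on $W$, and we
may speak of the rays of $W$. Also $(M,u+a)$ is a partial region for small $a>0$.

At a fin point $p$ write $u=\min(f,g)$ as in Section \ref{sec:local}. The
function $g$ is differentiable at $p$. Put $v=\nabla g(p)$ and
$v_1=\nabla f(p)$, and let $e$ be the direction in which the edge curve of $M$
leaves $p$. Since $g<f$ on that curve, versality says that
\begin{equation}\label{eq:fin}
(v_1-v)\cdot e>0 .
\end{equation}
We call the fin point \emph{descending} if $v\cdot e<0$.

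\begin{Definition}\label{def:terminal}
A partial region is \emph{terminal} if $W$ is the set of vertices and the
following hold.
\begin{enumerate}
\item Near each $6$--junction point, $u$ is the minimum of four affine functions
whose gradients form a regular tetrahedron.
\item Each fin point $p$ is descending, and near it
$f(x)=\varrho-|x-p+\varrho v|$ for some $\varrho>0$.
\end{enumerate}
\end{Definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first statement is Theorem \ref{thm:real}. We saw in Section \ref{sec:local}
that equivalent regions have isotopic medial axes. Conversely, suppose that two
generic regions have isotopic medial axes. By Proposition \ref{prop:burn}, after
replacing them by equivalent regions, each is joined by a path to a terminal
partial region. The two terminal partial regions have isotopic medial sets, so
they are joined by a path, by Proposition \ref{prop:terminal}. By Proposition
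\ref{prop:restore}, the two regions are equivalent.
\end{proof}

\begin{Example}
All smooth discs in $\R^3$ are isotopic. So every generic region whose medial
axis is a disc can be deformed into an ellipsoid with three distinct axes, with
no transition of the medial axis along the way. The classes of generic regions
whose medial axis is an annulus correspond to the isotopy classes of embedded
annuli, that is, to framed knots. These regions all have the same graphs and
data in the sense of \cite{D}, so the embedding cannot be omitted from the
classification.
\end{Example}

\section{Abstract models and contractible regions}\label{sec:abstract}

A \emph{medial polyhedron} is a compact connected polyhedron $P$ which is
locally homeomorphic to the five models. This is the space described by Damon's
graphs together with their full attaching data.

A \emph{coherent ordering} of $P$ assigns to each oriented $Y$--curve a cyclic
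order of its three sheets. The order must be constant along the curve and must
reverse with the orientation. At each $6$--junction point, the orders on the
four outgoing curves must come from an embedding of the link, the complete graph
on four vertices, in the oriented sphere. There are exactly two such systems of
orders. So a coherent ordering exists if and only if every closed $Y$--curve has
cyclic monodromy and a system of linear equations over $\mathbb{Z}/2$ is
solvable. The system has one unknown for each $6$--junction point, and one
equation for each $Y$--curve with both ends at such points.

\begin{Thm}\label{thm:abstract}
Let $P$ be a medial polyhedron.
\begin{enumerate}
\item $P$ is homeomorphic to the medial axis of a generic region if and only if
$P$ embeds in $\R^3$.
\item If $P$ is simply connected, this holds if and only if $P$ has a coherent
ordering.
\end{enumerate}
In particular, the medial axes of contractible generic regions are, up to
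homeomorphism, exactly the contractible medial polyhedra with a coherent
ordering.
\end{Thm}

\begin{proof}
The conditions are necessary. For sufficiency we use the standard thickening
construction; compare \cite[Chapter 1]{Mat} and \cite{C}. A coherent ordering
tells us how to glue oriented smooth balls about the vertices to oriented tubes
about the $Y$--curves. To these we attach the orientable interval bundle over
the rest of $P$. We obtain a compact oriented smooth $3$--manifold $N$, which has
as a spine a medial set homeomorphic to $P$.

A $2$--complex which embeds in $\R^3$ has a PL embedding (see
\cite[Appendix C]{MTW}). Its regular neighborhood is glued from the same blocks,
so it is homeomorphic to such an $N$. If instead $P$ is simply connected and has
a coherent ordering, then $N$ is a punctured $3$--sphere, by the Poincar\'e
conjecture \cite{MT}. In either case the interior of $N$ is homeomorphic to an
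open subset of $\R^3$. Homeomorphic smooth $3$--manifolds are diffeomorphic
\cite{Mu}, so $P$ is homeomorphic to a medial set in $\R^3$. Now apply Theorem
\ref{thm:real}.
\end{proof}

The embedding criterion underlying (2) is a case of Carmesin's theorem \cite{C}.
What Theorem \ref{thm:real} adds is that an embedded model is a medial axis.
Embeddability of $2$--complexes in $\R^3$ is decidable \cite{MSTW}, so by (1)
realizability is decidable as well.

\begin{Corollary}
Every connected region is isotopic to a generic region whose medial axis has no
edge points and no fin points.
\end{Corollary}

\begin{proof}
Every compact connected $3$--manifold with boundary has a special spine
\cite[Theorem 1.1.13]{Mat}, and such a spine has only sheet, $Y$--branch and
$6$--junction points. Smooth it as above and apply Theorem \ref{thm:real}. Both
regions are regular neighborhoods of the spine, so they are isotopic.
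\end{proof}

\begin{Example}
Bing's house with two rooms is the medial axis of a generic region diffeomorphic
to a ball. It is contractible and irreducible and has no edge curve. So the
conjecture in \cite[Section 9]{D} fails even for actual generic medial axes. The
use of this spine is not new; see \cite{LF,CFSW}.
\end{Example}

\section{Restoring a region from a partial region}\label{sec:restore}

\begin{Proposition}\label{prop:restore}
Two generic regions which are joined by a path of partial regions are
equivalent.
\end{Proposition}

The proof occupies this section. Add a small positive constant to $u$ along the
whole path. This replaces the two regions by parallel, hence equivalent, ones.
Then there is $a>0$ such that $u>2a$ at all vertices, $u>2a$ on all of $M$ for
$\tau=0,1$, and $(M,u+2a)$ is still a path. We put $u=-\infty$ outside the
compact set $\{u\ge-2a\}$. The formulas below will not depend on $u$ near the
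frontier of this set. Let
\[
M^-=\{x\in M:u(x)\le a\}.
\]
This set contains no vertices. All choices will be smooth in $\tau$ and all
estimates uniform in $\tau$, and we usually omit $\tau$.

We shall thicken $M^-$ by an amount of order $\delta$, and cut its edges back by
an amount of order $\eta$. We choose $\eta$ first and $\delta$ afterwards.

\subsection*{The construction}
Choose neighborhoods $E_0\Subset E$ in $M$ of the edge points of $M^-$, away from
the $Y$--curves and from $\tau=0,1$.

\smallskip\noindent\emph{Outside $E$.}
Near a sheet point or $Y$--branch point, $M$ divides space into two or three
cells. Extend the sheets slightly across the $Y$--curves. In the $i$--th cell,
let $\xi_{ij}$ be the signed distances to its walls, positive in the cell. Let
$u_i$ be the smooth branch of $u$ there. We define the complement of the new
region in this cell by
\begin{equation}\label{eq:K}
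K_i=\Bigl\{\beta(1-u_i/\delta)+\sum_j\beta(\xi_{ij}/\delta)\le1\Bigr\}.
\end{equation}
This set lies in $\{u\le0,\ \xi_{ij}\ge\delta\}$, and it equals $\{u\le0\}$ where
all $\xi_{ij}\ge9\delta/4$. The local formulas agree on overlaps.

\smallskip\noindent\emph{Over $E$.}
Extend the sheet $\Sigma$, and the function $r=u|_\Sigma$, across the edge. Let
$\sigma$ be a defining function for the edge, negative on $M$. Then
$|\nabla r|=1$ on the edge and $|\nabla r|<1$ inside. By Lemma \ref{lem:radial}
applied to $u+a$,
\begin{equation}\label{eq:edge}
I-dr^2-(r+a)\Hess r>0,\qquad \langle\nabla r,\nabla\sigma\rangle<0
\end{equation}
at the edge points with $r\ge0$, and hence near them.

Choose $\theta\colon E\to[0,2]$ which equals $2$ on $E\cap M^-$, and whose
support meets the edge curves only in $E_0$. Choose a smooth convex function
$\gamma$ which vanishes exactly on $(-\infty,0]$ and has
$\gamma(1)>1+\max_W u^2$.

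Given $\eta$, choose $\eps_1>0$ so that $(1+\eps_1)|\nabla r|^2<1$ on the closure
of $E\cap\{\sigma\le-\eta,\ r\ge-a\}$. Choose a smooth positive convex function
$h_1$, constant for $t\ll0$ and equal to $t$ for $t\gg0$, with
$h_1h_1''\le\eps_1$. To obtain one, let the slope rise from $0$ to $1$ according
to $h_1h_1''=\eps_1/2$, continue linearly, smooth and translate. Put
$h(t)=\delta h_1(t/\delta)$ and $H=h^2/2$. Then $h(t)\ge t$, $0\le h'\le1$ and
$H''\le1+\eps_1$. We use the surface $y(\tilde\Sigma)$ of Lemma \ref{lem:radial}
for
\begin{equation}\label{eq:rho}
\rho=H(r)-\gamma(\kappa),\qquad \kappa=\sigma/\eta+\theta .
\end{equation}
For small $\eta$, the second term vanishes on $E\setminus E_0$.

\smallskip\noindent\emph{Interpolation.}
Near $M^-\cap(E\setminus E_0)$ we shall see that both constructions give a graph
on each side of the sheet. We average the two pairs of graphs with a fixed
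cutoff function on $E$, using \eqref{eq:rho} near $E_0$ and \eqref{eq:K} near
the frontier of $E$.

\subsection*{Genericity away from the edges}
In this subsection constants may depend on $\eta$. Away from $E_0$, the
construction enlarges $W$, and it changes $W$ only within $O(\delta)$ of the
part of $M$ where $u\le O(\delta)$.

Take a sequence $\delta\to0$, with arbitrary parameters $\tau$ and arbitrary base
points in this zone, and magnify by $1/\delta$. After passing to a subsequence,
each of $u_i/\delta$ and $\xi_{ij}/\delta$ either converges smoothly on compact
sets to an affine function or tends to $\pm\infty$. So the sets \eqref{eq:K}
converge to at most three disjoint convex sets.

Their boundaries converge smoothly, because the limiting convex functions have
nonzero gradient on the level $1$. Indeed, suppose the first term survives, and
let $v_i$ be the limiting gradient of $u_i$. Then $\nabla\xi_{ij}$ is a positive
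multiple of $v_j-v_i$, and $v_i\cdot v_j<1$. So $-u_i$ and all the $\xi_{ij}$
increase in the direction $-v_i$. If the first term disappears, any direction
into the cell will do. When there is only one wall, its normal is also such a
direction, so the boundary is a graph over the wall.

For \eqref{eq:rho} over $E\setminus E_0$, the limit has a flat sheet, and $r$ is
affine or $-\infty$. Since $H''|\nabla r|^2<1$, the map $x\mapsto x-\nabla\rho$ is
a diffeomorphism. The two boundary surfaces are therefore graphs. Their slope in
the direction of $\nabla r$ is
$h'|\nabla r|/(1-h'^2|\nabla r|^2)^{1/2}$, which is nondecreasing. So they too
bound disjoint convex sets. The cutoff function becomes constant in the limit,
and an average of convex graphs is convex.

Consequently, for small $\delta$, a point within $O(\delta)$ of this zone has at
most three nearest points on the new boundary, all nondegenerate. The new
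distance function is generic there.

These points account for all the new rays. The rays of $W$ ending on
$M^-\setminus E_0$ leave $M$ at angles bounded below. So there is a constant $C$
such that the boundary is unchanged near the foot of every ray of length at
least $C\delta$ which ends outside $E_0$. As $W$ has only been enlarged, these
remain rays, with the same contact. By following a ray of $W$ past its foot, or
by moving into a cell, we also see that in this zone the new distance is at most
$\max(u,0)+O(\delta)$. Thus a new ray of length a large multiple of $\delta$
passes through a point where $u>C\delta$, and is one of the old rays. All other
new rays have length $O(\delta)$, and the preceding paragraph applies to them.

\subsection*{Genericity near the edges}
We check the hypothesis of Lemma \ref{lem:radial}(1) for \eqref{eq:rho}. We only
use the part $\kappa\le1$ of the sheet, since $\rho<0$ where $\kappa=1$. Put
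$\mu=\gamma'(\kappa)/\eta\ge0$. Since $\gamma''\geq0$,
\begin{equation}\label{eq:grad}
\nabla\rho=H'\nabla r-\mu(\nabla\sigma+\eta\nabla\theta),\qquad
\Hess\rho\le H''dr^2+H'\Hess r+C\mu I .
\end{equation}
Here $C$, and $c>0$ below, do not depend on $\eta$ or $\delta$. If $\rho=0$, then
$\mu>0$, and $\nabla\rho\ne0$ by \eqref{eq:edge}. So $\rho>0$ on $\Sigma_\rho$.

First consider points where $H$ agrees with $r^2/2$ to second order. If
$\sigma<-2\eta$, nothing has changed, and $Q>0$ by Lemma \ref{lem:radial}(3). If
$\sigma\ge-2\eta$, then \eqref{eq:edge} and \eqref{eq:grad} give
\[
\Delta\le r^2(1-|\nabla r|^2)-c\mu r .
\]
So $\Sigma_\rho$ stays in $\sigma\le0$, where $1-|\nabla r|^2\le C\eta$. On
$\Sigma_\rho$ it follows that
\begin{equation}\label{eq:small}
\mu\le C\eta r,\qquad |w|\le C\sqrt\eta\,r .
\end{equation}
Hence $Q\ge A(r)$, where $A(t)=I-dr^2-t(\Hess r+C\sqrt\eta\,I)$. Now $A(0)\ge0$,
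and for small $\eta$ we have $A(r+a)>0$ by \eqref{eq:edge}. As $A$ is affine in
$t$ and $r>0$, we get $A(r)>0$.

At the remaining points $r\le O(\delta)$, with a constant depending on $\eta$.
There $\theta=2$, so $\sigma\le-\eta$. On $\Sigma_\rho$ the quantities $H'$,
$|\nabla\rho|$ and $w$ are $O(\delta)$, and therefore so is $\mu$. Thus
$Q\ge I-H''dr^2-O(\delta)$. This is positive for small $\delta$, by the choice of
$\eps_1$.

\subsection*{Embeddedness}
We have obtained a smooth family of immersed closed surfaces $\cB_\tau$, with one
ray from each point. The rays have no focal points before their ends. Near each
end, they are the rays of a generic distance; over $E_0$ this is Lemma
\ref{lem:radial}(2). So the rays, with common ends identified according to these
local descriptions, form a continuous family of compact $3$--manifolds $X_\tau$
immersed in $\R^3$.

If $X_\tau$ is embedded, it is a generic region. Indeed, arc length along the
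rays is locally $1$--Lipschitz and falls at unit rate to zero at the boundary,
so it is the distance function. For $\tau=0,1$ nothing has been changed, and
$X_\tau$ is the given region.

Suppose that some $X_\tau$ is not embedded, and take the first such $\tau$. An
overlap involving an interior point would persist for smaller $\tau$. So two
points of $\cB_\tau$ have the same image and opposite normals. Their rays form a
segment $[x,x']$ through the common foot $y$. We show that this cannot happen
for small $\eta$ and sufficiently small $\delta$. Otherwise let $\eta\to0$, with
$\delta$ as small as we please in terms of $\eta$, and pass to a convergent
subsequence.

A ray whose length stays bounded below converges to a ray of $W$. This is clear
for the unchanged rays, and follows from \eqref{eq:small} for the others. The
foot of a ray of $W$ is not on $M$, and $u$ has a single gradient there. So the
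two lengths cannot both stay bounded below. Nor can just one of them, since then
$y$ would converge to $\lim x\in M$ or $\lim x'\in M$. Thus $x$, $x'$ and $y$
converge to one point $x_\infty\in M$ with $u(x_\infty)\le0$.

If $x_\infty$ is outside the closure of $E_0$, then the boundary near it is that
of the disjoint sets described above, and is embedded. Otherwise $x$ and $x'$
lie on $\Sigma$, so $[x,x']$ is asymptotically tangent to $\Sigma$. The
tangential part of the direction of a ray is $\nabla\rho/\sqrt{2\rho}$. So this
vector converges to opposite unit vectors at $x$ and at $x'$. Away from the edge
its length is bounded by a constant less than $1$, so $x_\infty$ is an edge
point. But near an edge point, \eqref{eq:edge} and \eqref{eq:grad} confine
$\nabla\rho$ to a fixed acute cone about $-\nabla\sigma$. (If $x_\infty\notin W$,
then $H'=0$ near it.) This contradiction proves Proposition \ref{prop:restore}.
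\qed

\section{Burning a region down to its vertices}\label{sec:burn}

\begin{Proposition}\label{prop:burn}
Every generic region is equivalent to one which is joined by a path to a
terminal partial region.
\end{Proposition}

We need two deformations of a vertex. Each is a finite sequence of small
perturbations, whose supports shrink but whose sizes are bounded below.

\subsection*{Turning the edge at a fin point}

\begin{Lemma}\label{lem:descend}
Every generic region is equivalent to one in which all fin points are
descending.
\end{Lemma}

\begin{proof}
Let $p=0$ be a fin point. Let $(\Sigma,\rho)$ be the data of Lemma
\ref{lem:radial} for $g$ near $p$, and let $y_0$ be the point of $A_3$ contact.
By \eqref{eq:dy}, $e$ is perpendicular to $Qv$ in $T_p\Sigma$, and $Qv\cdot v>0$.
So $e$ is not parallel to $v$. Choose a unit vector $e^*\in T_p\Sigma$ close to
$-v$, on the same side of $\R v$ as $e$. Then $v\cdot e^*<0$ and
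$(v_1-v)\cdot e^*>0$.

Choose $\ell\in T_p\Sigma$ perpendicular to $e^*$, with $\ell\cdot v>0$. Replace
$Q(p)$ by $Q(p)+\lambda\,\ell\otimes\ell$, for $\lambda\ge0$. This form remains
positive definite. The corresponding edge direction moves through positive
combinations of $e$ and $e^*$, and tends to $e^*$. So \eqref{eq:fin} continues to
hold, and the fin point is descending for $\lambda$ equal to some $\Lambda$. It
suffices to show that we can increase $\lambda$ through generic regions by an
amount $s_0$ which is uniform on $[0,\Lambda]$.

In local coordinates on $\Sigma$ put
\[
\rho_s=\rho-\tfrac s2\,\chi(x/b)\,(\ell\cdot x)^2,\qquad 0\le s\le s_0,
\]
where $\chi$ is a bump function equal to $1$ near $0$. The perturbation is $O(b)$
in $C^1$, and its Hessian is at most $Cs_0$, with $C$ independent of $b$. Choose
$s_0$, depending only on $Q(p)$, $v$, $v_1$ and $\ell$, so that the following
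hold for small $b$. First, on a fixed small disc, $G(\cdot,y)$ remains strictly
convex for all $y$ near $y_0$. Second, the new edge has direction so close to
$e$ that $f-\sqrt{2\rho_s}$ has positive derivative along it. This function
still vanishes at $p$.

By Lemma \ref{lem:radial}(2), $\rho_s$ defines an embedded surface near $y_0$,
whose distance function $g_s$ is generic. This surface agrees with $\cB$ outside
a neighborhood of $y_0$ which shrinks to $y_0$ as $b\to0$. So it defines a new
region, whose distance function differs from $d$ only near the segment
$[y_0,p]$. There the new distance is $g_s$, except near $p$, where it is
$\min(f,g_s)$. The latter has a single fin point, which is versal, and otherwise
has only contacts $A_1$, $A_1^2$, $A_1^3$ and $A_3$. So the new regions are
generic, and $Q(p)$ has increased by $s\,\ell\otimes\ell$.
\end{proof}

\subsection*{Tilting a smooth branch}

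\begin{Lemma}\label{lem:tilt}
Let $p$ be a vertex of a partial region with $u(p)=0$, and let $f$ be a smooth
branch of $u$ at $p$. There is $\eps>0$ with the following property. If $f^*$ is
a smooth germ at $p$ with
\[
|\nabla f^*|\equiv1,\qquad f^*(p)=0,\qquad |\nabla f^*(p)-\nabla f(p)|\le\eps,
\]
then there is a path of partial regions, supported arbitrarily near $p$, which
replaces the germ of $f$ by $f^*$ and leaves the other branches unchanged. The
number $\eps$ can be chosen locally uniformly in the gradients of the branches at
$p$ and, for a fin point, the direction $e$.
\end{Lemma}

\begin{proof}
Take $p=0$ and put $v_1=\nabla f(0)$. Write $u=\min(f,k)$, where $k$ is the
minimum of the other branches. Magnify by a large factor, so that on any fixed
ball the branches are as close as we like to linear functions. Let $T$ be the
solid cylinder of radius $2$ about $\R v_1$. The other gradients are unit vectors
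different from $v_1$. So there is $L$, depending only on the gradients, such that
the two components of $T\cap\{L\le|x|\le2L\}$ behave as follows. On the one in
the direction $v_1$ we have $k<f-1$. On the other, which we call $T^-$, we have
$f<k-1$ and $f<-1$.

The zero sets of $f$ and $f^*$ are graphs of functions $\phi$ and $\phi^*$ over
$v_1^\perp$. Let $f_\lambda$ be the signed distance to the graph of
$\phi+\lambda\chi(\phi^*-\phi)$, for $0\le\lambda\le1$. Here $\chi$ is a bump
function supported in the unit disc and equal to $1$ near $0$. These graphs have
$C^2$ norm $O(\eps)$ once the magnification is large. So if $\eps$ is small in
terms of $L$, then on the ball of radius $2L$ the function $f_\lambda$ is smooth,
is $C^1$--close to $f$, and equals $f$ outside $T$. Also $f_\lambda(0)=0$, and
$f_1=f^*$ near $0$.

Put $u_\lambda=\min(f_\lambda,k)$ on this ball. On the shell $L\le|x|\le2L$ it
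agrees with $u$ except on $T^-$, where both functions are smooth and negative.
Remove $T^-$ from the domain, extend $u_\lambda$ by $u$, and replace $M$ inside
the ball by the singular set of $\min(f_\lambda,k)$.

It remains to see that $u_\lambda$ is generic. At a $6$--junction point, the four
branches are $C^1$--close to linear functions with affinely independent
gradients. So they agree only at $0$, which is versal. At a fin point,
$f_\lambda-g$ has nonzero derivative along the edge of $g$, by \eqref{eq:fin}. So
again $0$ is the only vertex, and it is versal. All other contacts are
automatically versal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:burn}]
By Lemma \ref{lem:descend}, assume that all fin points are descending. Follow
the path $(M,u-t)$ until $u$ vanishes at some vertex $p$.

Suppose that $p$ is a $6$--junction point. Affinely independent quadruples of
unit vectors correspond to nondegenerate simplices up to translation and
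scaling. So the four gradients can be moved through such quadruples to a regular
one. By compactness, finitely many applications of Lemma \ref{lem:tilt} carry out
this motion, and make the four branches affine. Then $u<0$ on a punctured
neighborhood of $p$.

Suppose that $p$ is a fin point. The unit vectors $v_1$ satisfying
\eqref{eq:fin} form an open spherical cap. It contains $-v$, because $p$ is
descending. So by Lemma \ref{lem:tilt} we can move $v_1$ to $-v$, and then replace
$f$ by $\varrho-|x-p+\varrho v|$, for any $\varrho>0$. Since $g$ is a constant
plus a distance function,
\begin{equation}\label{eq:peak}
g(x)\le|x-p+\varrho_0v|-\varrho_0
\end{equation}
near $p$, for some $\varrho_0>0$. Take $\varrho<\varrho_0$. Then the ball
$\{f\ge0\}$ meets $\{g\ge0\}$ locally only at $p$, so again $u<0$ on a punctured
neighborhood of $p$.

In either case $p$ has become an isolated point of $W$, of the form required in
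Definition \ref{def:terminal}. Treat every vertex with $u=0$ in this way. Shrink
the domain of $u$ so that each of these points lies in a component of its own.
Keep $u$ fixed on those components, and resume subtracting $t$ on the others.
After finitely many repetitions every vertex has been isolated. We then continue
until the rest of $W$ is empty.
\end{proof}

\section{Isotopies of terminal partial regions}\label{sec:terminal}

\begin{Lemma}\label{lem:aut}
Let $\varphi$ be an orientation preserving germ of a diffeomorphism which
preserves the fin model, respectively the regular $6$--junction cone. Then
$\varphi$ is joined through such germs to the identity, respectively to a
rotation of the tetrahedron.
\end{Lemma}

\begin{proof}
For the cone, conjugation by homotheties joins $\varphi$ to its derivative. This
linear map permutes the four $Y$--rays, so it is a positive multiple of a
rotation of the tetrahedron.

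The fin model is the union of the base sheet $\{x_3=m\}$ and the fin sheet
$\{x_2=0,\ x_1\le0,\ x_3\ge m\}$. Only the fin sheet adjoins the edge curve, so
$\varphi$ preserves each of them. Hence the Taylor series of the second
component of $\varphi$ is divisible by $x_2$. The third component has no linear
term in $x_1$ or $x_2$, because the base sheet is tangent to $x_3=0$. So
conjugation by the dilations with weights $(2,3,4)$ joins $\varphi$ smoothly to
a map
\[
(c_1x_1,\ c_2x_2,\ c_3x_3+c_4x_1^2)
\]
which preserves the model. The fin sheet gives $c_1>0$. Since $m(x_1,0)=0$ for
$x_1>0$, we have $c_4=0$. The base sheet then gives $c_3=c_1^2$ and
$c_2=\pm c_1^{3/2}$, and orientation gives the positive sign. So the map is one
of the dilations.
\end{proof}

\begin{Proposition}\label{prop:terminal}
Two terminal partial regions $(M,u)$ and $(M',u')$ with isotopic medial sets are
joined by a path.
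\end{Proposition}

\begin{proof}
Let $\varphi_\tau$ be an ambient isotopy with $\varphi_1(M)=M'$, and let $p$ be a
vertex of $M$. We first join the germ of $u$ at $p$ to that of $u'$ at
$\varphi_1(p)$, by germs $u_\tau$ of the form in Definition \ref{def:terminal}.

For a $6$--junction point a path of rigid motions suffices. For a fin point, move
each germ rigidly so that $p=0$, $T_p\Sigma$ is the $(x_1,x_2)$--plane, $v$ is
the first basis vector, and $e$ has positive second coordinate. The germ $g$ is
determined by the graph $\Sigma$ and the function $r=g|_\Sigma$, with $r(0)=0$
and $\nabla r(0)=v$. Apply Lemma \ref{lem:radial} to $\rho=(r+\varrho_0)^2/2$,
with $\varrho_0$ small. It shows that such data define an edge point exactly when
$r_{11}(0)<0$. The edge is perpendicular to $(r_{11},r_{12})$, so the descending
condition is $r_{12}(0)<0$. Both conditions are convex, so we may interpolate
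$\Sigma$ and $r$ linearly. The constant $\varrho_0$ in \eqref{eq:peak} can be
taken uniform, and we first decrease $\varrho$ below it. This gives the germs
$u_\tau$, which we translate so that they are based at $\varphi_\tau(p)$.

By the normal forms with parameters, there are germs of diffeomorphisms
$\psi_\tau$ at $p$, with $\psi_0$ the identity, which carry $M$ to the singular
set of $u_\tau$. The germ $\psi_1^{-1}\varphi_1$ preserves $M$ and the
orientation. By Lemma \ref{lem:aut} we can arrange that $\psi_1=\varphi_1$ near
$p$. For a $6$--junction point this may require adding a path of rotations to
$u_\tau$.

Now $\varphi_\tau^{-1}\psi_\tau$ is a loop of germs fixing $p$. The group of such
orientation preserving germs retracts onto $SO(3)$. After inserting a full
rotation in $u_\tau$ and $\psi_\tau$ if necessary, the loop is null-homotopic. By
isotopy extension with parameters, it then extends to a loop of diffeomorphisms
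supported near $p$ and based at the identity.

Do this at every vertex, and compose $\varphi_\tau$ with these loops. We obtain
an isotopy $\Phi_\tau$ with $\Phi_1=\varphi_1$, which agrees with $\psi_\tau$ near
each vertex. Then $(\Phi_\tau(M),u_\tau)$ is the required path.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Discussion and open questions}

Theorems \ref{thm:real} and \ref{thm:abstract} answer the first two questions of
\cite[Section 10]{D}, on realization and on attaching maps. The following
questions are not settled here.
\begin{enumerate}
\item Theorem \ref{thm:main} says that $\Omega\mapsto M(\Omega)$ is a bijection
on path components. Is it a weak homotopy equivalence? This would require a
version of Section \ref{sec:burn} for families, in which the order in which the
fire reaches the vertices varies.
\item Damon asks whether his operations on fin curves come from deformations of
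the region. By Theorem \ref{thm:main}, every operation which preserves the smooth
isotopy class of the medial axis does. We have not treated operations which pass
through one of the transitions of \cite{GKP}.
\item Does the classification hold in the higher dimensions in which generic
medial axes have finitely many local models \cite{Ma}? Our proof uses the fact
that, in $\R^3$, versality can fail only at vertices.
\end{enumerate}

\end{document}
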